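\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Pos}{\mathcal S^n_+}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\tr}{tr}

\title[An Elementary Proof of the Ellipsoid Theorem]{An Elementary Proof of the
Ellipsoid Theorem for Fractional Obstacle Problems with Quadratic Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

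\begin{document}

\begin{abstract}
Let \(n\ge1\), \(0<s<1\), \(c>0\) and \(A=A^T>0\). Kitano proved that the problem
\[
\min\{u,\,\Ds u-(c-\langle Ax,x\rangle)\}=0\qquad\text{in }\R^n
\]
has exactly one decaying viscosity solution, and that it is a positive multiple of
\((1-\langle Bx,x\rangle)_+^{1+s}\) for some \(B=B^T>0\).
We give a short, self-contained proof.
A single computation with the sum and product of the roots of a quadratic polynomial
yields both the equation inside the ellipsoid and the inequality outside it.
No hypergeometric identity, fixed point theorem, regularity estimate or general
comparison theorem is used. The same proof applies to every symmetric stable operator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix \(n\ge1\) and \(0<s<1\). This note concerns the obstacle problem
\begin{equation}\label{eq:obstacle}
\min\{u,\,\Ds u-f\}=0\qquad\text{in }\R^n
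\end{equation}
with forcing
\begin{equation}\label{eq:forcing}
f(x)=c-\langle Ax,x\rangle,\qquad c>0,\quad A\in\Pos .
\end{equation}
Here \(\Pos\) is the set of positive definite symmetric \(n\times n\) matrices, and
\[
\Ds v(x)=c_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{v(x)-v(z)}{|x-z|^{n+2s}}\,dz,
\]
with \(c_{n,s}>0\) chosen so that the symbol is \(|\xi|^{2s}\).
A function is \emph{decaying} if it tends to zero at infinity, and \(t_+:=\max\{t,0\}\).

Our purpose is to give an elementary proof of the following result of Kitano
\cite[Theorem~1.1]{Kitano}.

\begin{theorem}[Kitano]\label{thm:main}
For all \(n\ge1\), \(0<s<1\), \(c>0\) and \(A\in\Pos\), problem
\eqref{eq:obstacle}--\eqref{eq:forcing} has exactly one decaying viscosity solution.
It is
\[
u(x)=K\bigl(1-\langle Bx,x\rangle\bigr)_+^{1+s},
\]
where \(B\in\Pos\) and \(K>0\) satisfy
\[
\frac{A_B}{c_B}=\frac Ac,\qquad K=\frac c{c_B},
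\]
with the coefficients \(c_B\) and \(A_B\) defined in \eqref{eq:cB} and \eqref{eq:AB}.
\end{theorem}

Thus \(\{u>0\}\) is an ellipsoid. From the case \(s=1/2\), \(n\ge2\), Kitano deduced the
conjecture of Fern\'andez-Real and Yu \cite[Conjecture~4.2]{FRY} on cubic global solutions
of the thin obstacle problem, for nonempty bounded positivity sets.
That deduction \cite[Section~5]{Kitano} needs only the statement of
Theorem~\ref{thm:main}, and we do not repeat it.

When \(A\) is a multiple of the identity, Segatti and V\'azquez \cite{SV} had identified the
solution of the variational form of the problem, using a formula of Dyda \cite{Dyda}.
For general \(A\), the only earlier proof we know is the one in \cite{Kitano}, which has four parts.
The equation inside the ellipsoid is quoted from Abatangelo, Jarohs and Salda\~na \cite{AJS},
who derive it from a hypergeometric identity \cite{Dyda,DKK}.
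The matrix \(B\) is found with the Poincar\'e--Miranda theorem.
The inequality outside the ellipsoid is proved by monotonicity along normal rays, after showing
that \(A\) and \(B\) commute and, by an estimate from \cite{Silvestre}, that \(\Ds u\) is continuous.
Uniqueness comes from the comparison theorem of Caffarelli and Silvestre \cite{CS}.

The proof below rests on one inequality:
\[
\Ds\bigl(\tau-\langle Bx,x\rangle\bigr)_+^{1+s}\ \ge\ \tau c_B-\langle A_Bx,x\rangle
\qquad\text{in }\R^n,
\]
with equality where \(\langle Bx,x\rangle<\tau\).
The main observation is that it already holds on each line through \(x\), where it follows from
the layer-cake formula and Vieta's relations.
This proves the case of the formula of \cite{AJS} that is needed, and it removes the separate
exterior argument. Varying \(\tau\) gives strict barriers, so uniqueness follows directly from
the definition of a viscosity solution. The matrix \(B\) is a minimizer of an explicit function.

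Several of the tools are borrowed. The decomposition of \(\Ds\) along lines is used for the
interior formula in \cite{AJS}, and Carrillo and Shu \cite{CarrilloShu} obtain the minimality of
ellipses for planar interaction energies from a one-dimensional problem.
Mateu, Mora, Rondi, Scardia and Verdera \cite{MMRSV} find the optimal ellipsoid for anisotropic
Coulomb energies by minimizing an auxiliary function on \(\Pos\); we use their idea with a
different function. Measuring level sets by Vieta's relations is the classical device behind
Boole's identity; see \cite{Loomis}.

Section~\ref{sec:preliminaries} contains the definitions and the inequality above.
The matrix \(B\) is found in Section~\ref{sec:surjectivity}, and Theorem~\ref{thm:main} is proved
in Section~\ref{sec:construction}. Section~\ref{sec:beyond} records the extension to stable operators.

\section{Preliminaries and the basic inequality}\label{sec:preliminaries}

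Write \(\delta v(x,h):=2v(x)-v(x+h)-v(x-h)\). If \(v\in C^{1,s}(\R^n)\) has compact support,
the mean value theorem gives
\begin{equation}\label{eq:bound}
|\delta v(x,h)|\le C\|v\|_{C^{1,s}}\min\{|h|^{1+s},1\}.
\end{equation}
Since \(1+s>2s\), the principal value then exists at every point, and in polar coordinates
\begin{equation}\label{eq:polar}
\Ds v(x)=\frac{c_{n,s}}2\int_{\Sph}\int_0^\infty
\frac{\delta v(x,t\omega)}{t^{1+2s}}\,dt\,d\omega .
\end{equation}
Here \(d\omega\) is surface measure on the unit sphere (counting measure if \(n=1\)).
Because the kernel is positive, we also have, whenever both principal values exist,
\begin{equation}\label{eq:touch}
v_1\le v_2\text{ in }\R^n,\ \ v_1(x)=v_2(x)
\quad\Longrightarrow\quad \Ds v_1(x)\ge\Ds v_2(x).
\end{equation}

We use the same notion of solution as \cite[Definition~2.1]{Kitano}.

\begin{definition}[Viscosity solutions]\label{def:viscosity}
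Let \(w:\R^n\to\R\) be bounded and continuous. A \emph{test function} for \(w\) at \(x\) is a
function \(\phi\in C^2(D)\cap C(\overline D)\), where \(D\) is an open ball centered at \(x\),
such that \(\phi(x)=w(x)\). Let \(w^\phi\) equal \(\phi\) in \(D\) and \(w\) elsewhere.
We call \(w\) a \emph{viscosity solution} of \eqref{eq:obstacle} if \(w\ge0\) and,
for every \(x\) and every test function at \(x\):
\begin{enumerate}
\item[(i)] if \(\phi\le w\) in \(D\), then \(\Ds w^\phi(x)\ge f(x)\);
\item[(ii)] if \(\phi\ge w\) in \(D\) and \(w(x)>0\), then \(\Ds w^\phi(x)\le f(x)\).
\end{enumerate}
\end{definition}

The next lemma is the central computation. Set
\[
\gamma_s:=(1+s)\int_0^\infty\frac{\lambda^{s-1}}{1+\lambda}\,d\lambda
=\frac{(1+s)\pi}{\sin\pi s}.
\]

\begin{lemma}[The inequality on a line]\label{lem:line}
Let \(p(t)=a+2bt-kt^2\) with \(a,b\in\R\) and \(k>0\). Then
\begin{equation}\label{eq:line}
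\int_0^\infty\frac{2a_+^{1+s}-p(t)_+^{1+s}-p(-t)_+^{1+s}}{t^{1+2s}}\,dt
\ \ge\ \gamma_s\bigl(ak^s-2s\,b^2k^{s-1}\bigr),
\end{equation}
with equality if \(a>0\).
\end{lemma}

\begin{proof}
For \(\lambda>0\), let
\[
m(\lambda):=\int_{\{t\,:\,p(t)>\lambda t^2\}}|t|\,dt .
\]
The domain of integration is either empty or an interval \((t_1,t_2)\) with
\[
t_1+t_2=\frac{2b}{k+\lambda},\qquad t_1t_2=-\frac a{k+\lambda}.
\]
If \(a>0\), then \(t_1<0<t_2\) and \(m(\lambda)=\frac12(t_1^2+t_2^2)\).
If \(a\le0\), then either \(m(\lambda)=0\), or \(t_1t_2\ge0\) and
\(m(\lambda)=\frac12|t_2^2-t_1^2|\le\frac12(t_1+t_2)^2\). Hence
\begin{equation}\label{eq:vieta}
m(\lambda)\le\frac{a_+}{k+\lambda}+\frac{2b^2}{(k+\lambda)^2},
\qquad\text{with equality if }a>0.
\end{equation}

Applying the layer-cake formula \(y_+^{1+s}=(1+s)\int_0^\infty\mathbf 1_{\{y>\lambda\}}\lambda^s\,d\lambda\)
to \(y=a/t^2\) and \(y=p(t)/t^2\), we get, for \(t\ne0\),
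\begin{equation}\label{eq:cake}
\frac{a_+^{1+s}-p(t)_+^{1+s}}{|t|^{1+2s}}
=(1+s)\int_0^\infty
\bigl(\mathbf 1_{\{a>\lambda t^2\}}-\mathbf 1_{\{p(t)>\lambda t^2\}}\bigr)\,|t|\,\lambda^s\,d\lambda .
\end{equation}
Suppose first that \(a\le0\) or \(s<1/2\). The numerator on the left is bounded, and near \(t=0\)
it is \(O(|t|^{1+s})\) in the first case and \(O(|t|)\) in the second.
So the left side is integrable over \(\R\), and its integral \(I\) is the left side of \eqref{eq:line}.
For fixed \(t\), the integrand on the right does not change sign, so Fubini's theorem applies.
With \eqref{eq:vieta} it gives
\begin{align*}
I&=(1+s)\int_0^\infty\Bigl(\frac{a_+}\lambda-m(\lambda)\Bigr)\lambda^s\,d\lambda\\
&\ge(1+s)\int_0^\infty
\Bigl(\frac{a_+k\,\lambda^{s-1}}{k+\lambda}-\frac{2b^2\lambda^s}{(k+\lambda)^2}\Bigr)d\lambda
=\gamma_s\bigl(a_+k^s-2s\,b^2k^{s-1}\bigr),
\end{align*}
with equality if \(a>0\). In the last step we integrated the second term by parts and rescaled
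\(\lambda\) by \(k\). As \(a_+\ge a\), the lemma follows in these cases.

Finally, let \(a>0\) and allow \(s\) to vary in the strip \(0<\operatorname{Re}s<1\).
Since \(p>0\) near \(0\), the numerator in \eqref{eq:line} is \(O(\min\{t^2,1\})\),
locally uniformly in \(s\). Both sides of \eqref{eq:line} are therefore holomorphic in the strip.
They agree for \(0<s<1/2\), hence for all \(0<s<1\).
\end{proof}

Let \(\kappa_{n,s}:=c_{n,s}\gamma_s/2\). For \(B\in\Pos\), define \(c_B>0\) and \(A_B\in\Pos\) by
\begin{align}
c_B&:=\kappa_{n,s}\int_{\Sph}\langle B\omega,\omega\rangle^s\,d\omega,\label{eq:cB}\\
A_B&:=c_BB+2s\,\kappa_{n,s}\int_{\Sph}
\langle B\omega,\omega\rangle^{s-1}(B\omega)(B\omega)^T\,d\omega.\label{eq:AB}
\end{align}
For \(\tau>0\), put
\[
\psi_{B,\tau}(x):=\bigl(\tau-\langle Bx,x\rangle\bigr)_+^{1+s}.
\]
This is a compactly supported function of class \(C^{1,s}\).

\begin{proposition}[The basic inequality]\label{prop:basic}
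For all \(B\in\Pos\), \(\tau>0\) and \(x\in\R^n\),
\[
\Ds\psi_{B,\tau}(x)\ge\tau c_B-\langle A_Bx,x\rangle,
\]
with equality if \(\psi_{B,\tau}(x)>0\).
\end{proposition}

\begin{proof}
We have \(\psi_{B,\tau}(x+t\omega)=(a+2bt-kt^2)_+^{1+s}\) with
\[
a=\tau-\langle Bx,x\rangle,\qquad b=-\langle B\omega,x\rangle,\qquad
k=\langle B\omega,\omega\rangle .
\]
Apply Lemma~\ref{lem:line} to the inner integral in \eqref{eq:polar}.
\end{proof}

\begin{remark}[The coefficients in \cite{Kitano}]\label{rem:coefficients}
In \cite{Kitano}, the coefficients are written as
\[
c_B=\kappa_{n,s}\int\mu(d\theta),\qquad
A_B=c_BB+2s\,\kappa_{n,s}\int(B\theta)(B\theta)^T\mu(d\theta),
\]
where \(\mu(d\theta)=|\theta|^{-n-2s}|B\theta|^{-1}dS(\theta)\) on the surface
\(\langle B\theta,\theta\rangle=1\). These agree with \eqref{eq:cB}--\eqref{eq:AB}.
Indeed, put \(\theta=\langle B\omega,\omega\rangle^{-1/2}\omega\).
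The unit normal is \(\nu=B\theta/|B\theta|\), so the solid angle is
\(d\omega=|\theta|^{-n}\langle\theta,\nu\rangle\,dS=|\theta|^{-n}|B\theta|^{-1}dS\).
Thus \(\mu(d\theta)=\langle B\omega,\omega\rangle^s\,d\omega\).
\end{remark}

\section{Surjectivity of the coefficient map}\label{sec:surjectivity}

\begin{lemma}[Surjectivity]\label{lem:surj}
For every \(M\in\Pos\) there is \(B\in\Pos\) with \(A_B/c_B=M\).
\end{lemma}

\begin{proof}
Consider the smooth function
\[
J(B):=\tr(MB^{-1})+\log\det B+2\log c_B,\qquad B\in\Pos .
\]
Let \(\beta_1\le\dots\le\beta_n\) be the eigenvalues of \(B\), and let \(\alpha>0\) be the least
eigenvalue of \(M\). Since \(c_B\ge c_{\mathrm{Id}}\beta_1^s\),
\[
J(B)\ge2\log c_{\mathrm{Id}}
+\Bigl[\frac\alpha{\beta_1}+(1+2s)\log\beta_1\Bigr]
+\sum_{i=2}^n\Bigl[\frac\alpha{\beta_i}+\log\beta_i\Bigr].
\]
Each bracket is bounded below and tends to \(+\infty\) as its variable tends to \(0\) or \(\infty\).
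So \(J\) has compact sublevel sets and attains its minimum at some \(B\in\Pos\).
For every symmetric \(H\), the derivative of \(J\) at \(B\) in the direction \(BHB\) vanishes:
\begin{align*}
0&=-\tr(MH)+\tr(BH)+\frac{2s\,\kappa_{n,s}}{c_B}\int_{\Sph}
\langle B\omega,\omega\rangle^{s-1}\langle HB\omega,B\omega\rangle\,d\omega\\
&=\tr\bigl((A_B/c_B-M)H\bigr).
\end{align*}
Take \(H=A_B/c_B-M\).
\end{proof}

\section{Construction and uniqueness of the solution}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using Lemma~\ref{lem:surj}, take any \(B\in\Pos\) with \(A_B/c_B=A/c\).
Put \(K:=c/c_B\), \(u_\tau:=K\psi_{B,\tau}\) and \(u:=u_1\).
Proposition~\ref{prop:basic} becomes
\begin{equation}\label{eq:family}
\Ds u_\tau\ge f+c(\tau-1)\ \text{ in }\R^n,
\qquad\text{with equality in }\{u_\tau>0\}.
\end{equation}

\emph{Existence.}
The function \(u\) is continuous, nonnegative and compactly supported.
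Let \(\phi\) be a test function for \(u\) at \(x\), and use \eqref{eq:touch} and \eqref{eq:family}.
If \(\phi\le u\) in \(D\), then \(\Ds u^\phi(x)\ge\Ds u(x)\ge f(x)\).
If \(\phi\ge u\) in \(D\) and \(u(x)>0\), then \(\Ds u^\phi(x)\le\Ds u(x)=f(x)\).
So \(u\) is a decaying viscosity solution.

\emph{Uniqueness.}
Let \(w\) be any decaying viscosity solution. For \(0<\varepsilon<1\), set
\[
U_\varepsilon(x):=\frac1\varepsilon\int_1^{1+\varepsilon}u_\tau(x)\,d\tau
=K\,\frac{(1+\varepsilon-\langle Bx,x\rangle)_+^{2+s}-(1-\langle Bx,x\rangle)_+^{2+s}}
{(2+s)\varepsilon}.
\]
This function is nonnegative, compactly supported and of class \(C^2\) on all of \(\R^n\).
The bound \eqref{eq:bound} for \(u_\tau\) is uniform in \(\tau\in[1,2]\), so by Fubini's theorem
we may average \eqref{eq:family} to get \(\Ds U_\varepsilon\ge f+c\varepsilon/2\). We claim that
\begin{equation}\label{eq:squeeze}
u_{1-\varepsilon}\le w\le U_\varepsilon\qquad\text{in }\R^n.
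\end{equation}

If the first inequality fails, the decaying function \(u_{1-\varepsilon}-w\) attains a maximum
\(\eta>0\) at some \(x\). As \(w\ge0\), we have \(u_{1-\varepsilon}(x)>0\), so
\(\phi:=u_{1-\varepsilon}-\eta\) is smooth near \(x\). It is a test function on a small ball,
and \(\phi\le w\) in \(\R^n\). Then (i), \eqref{eq:touch} and \eqref{eq:family} give the contradiction
\[
f(x)\le\Ds w^\phi(x)\le\Ds u_{1-\varepsilon}(x)=f(x)-c\varepsilon .
\]
If the second inequality fails, \(w-U_\varepsilon\) attains a maximum \(\eta>0\) at some \(x\).
Then \(w(x)>0\), and \(\phi:=U_\varepsilon+\eta\) is a test function with \(\phi\ge w\) in \(\R^n\).
Now (ii) and \eqref{eq:touch} give the contradiction
\[
f(x)\ge\Ds w^\phi(x)\ge\Ds U_\varepsilon(x)\ge f(x)+c\varepsilon/2 .
\]
This proves \eqref{eq:squeeze}. Letting \(\varepsilon\to0\), we obtain \(w=u\).
\end{proof}

As in \cite[Corollary~4.2]{Kitano}, uniqueness of the solution implies uniqueness of the matrix.

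\begin{corollary}\label{cor:bijective}
The map \(B\mapsto A_B/c_B\) is a bijection of \(\Pos\).
\end{corollary}

\begin{proof}
It is onto by Lemma~\ref{lem:surj}. If \(A_B/c_B=M\), the proof above shows that
\(\{\langle Bx,x\rangle<1\}\) is the positivity set of the unique decaying solution with
\(c=1\) and \(A=M\). This set determines \(B\).
\end{proof}

\section{Beyond the fractional Laplacian}\label{sec:beyond}

No symmetry of the measure \(d\omega\) was used after \eqref{eq:polar}.
Let \(\sigma\) be any finite, nonzero, nonnegative Borel measure on \(\Sph\), and consider the
symmetric stable operator (see \cite{RS})
\[
L_\sigma v(x):=\int_{\Sph}\int_0^\infty
\frac{\delta v(x,t\omega)}{t^{1+2s}}\,dt\,\sigma(d\omega).
\]
This definition takes the place of \eqref{eq:polar}. Property \eqref{eq:touch} holds for
\(L_\sigma\), because its hypotheses give \(\delta v_1(x,\cdot)\ge\delta v_2(x,\cdot)\).
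Replace \(\Ds\) by \(L_\sigma\) in \eqref{eq:obstacle} and Definition~\ref{def:viscosity},
and replace \(\kappa_{n,s}\,d\omega\) by \(\gamma_s\,\sigma(d\omega)\) in
\eqref{eq:cB}--\eqref{eq:AB}. The proofs of Proposition~\ref{prop:basic},
Lemma~\ref{lem:surj} and Theorem~\ref{thm:main} then apply word for word.
Theorem~\ref{thm:main} therefore holds for \(L_\sigma\), with no regularity or nondegeneracy
assumption on \(\sigma\). One example is the operator \(\sum_{i=1}^n(-\partial_{x_i}^2)^s\).

\end{document}
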